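\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\RU}{\mathrm U}
\newcommand{\RZ}{\mathrm Z}
\newcommand{\Dens}{\mathrm D^{\varsigma}(G)}
\newcommand{\Gen}{\mathrm C^{-\xi}(G)}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Gelfand-Kazhdan criterion]{A short proof of the general
Gelfand-Kazhdan criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Sun and Zhu on real reductive
groups: the construction of matrix coefficients of distribution
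vectors, and the general Gelfand-Kazhdan criterion. The first is
obtained by applying the globalization theorem once, to a quotient of
the Schwartz space. The second then follows by evaluating matrix
coefficients on the translates of one Schwartz density of rank one.
\end{abstract}

\maketitle

\section{Schwartz densities and Casselman-Wallach representations}

This section fixes notation and lists the standard results that will
be used. The conventions are those of Sun and Zhu \cite{SZ}, and the
background may be found in \cite{W1,W2}.

Throughout, $G$ is a real reductive group. Thus $G$ has finitely many
components, its Lie algebra $\g$ is reductive, and the analytic
subgroup attached to $[\g,\g]$ has finite center. Fix a maximal
compact subgroup $K$. What is said below about $(G,K)$ also applies to
$(G\times G,K\times K)$.

A function on $G$ has \emph{moderate growth} if its absolute value is
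at most $\|\rho(g)\|^2+\|\rho(g^{-1})\|^2$ for some continuous
homomorphism $\rho:G\to\mathrm{GL}_n(\C)$, where $\|\cdot\|$ is the
Hilbert-Schmidt norm. A representation of $G$ on a Fr\'echet space has
moderate growth if each continuous seminorm $p$ satisfies
$p(gx)\le\phi(g)p'(x)$ for some continuous seminorm $p'$ and some
function $\phi$ of moderate growth. The class of smooth Fr\'echet
representations of moderate growth is stable under quotients by closed
invariant subspaces.

Let $\Dens$ be the space of \emph{Schwartz densities}. These are the
densities $f\,dg$, with $dg$ a Haar measure and $f$ smooth, such that
$\sup|\phi\cdot Xf|$ is finite for all $\phi$ of moderate growth and
all left invariant differential operators $X\in\RU(\g_\C)$. These
seminorms make $\Dens$ a nuclear Fr\'echet space. It is a smooth
representation of $G\times G$ of moderate growth (cf.\
\cite[Section 7.1]{W1}), where
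\[
  (g_1,g_2)\omega:=\text{the push forward of $\omega$ under }
  g\mapsto g_2gg_1^{-1}.
\]
The strong dual of $\Dens$ is the space $\Gen$ of \emph{tempered
generalized functions}, with the dual action
$((g_1,g_2)f)(g)=f(g_2^{-1}gg_1)$. Each continuous function of
moderate growth is an element of $\Gen$ by integration
(\cite[Lemma 2.A.2.4]{W1}).

A continuous anti-automorphism $\sigma$ of $G$ acts on $\Dens$ by the
push forward $\sigma_*$. For $f\in\Gen$, the equality
$f(g^\sigma)=f(g)$ means that $f\circ\sigma_*=f$. Write
$g^{-\sigma}:=(g^{-1})^\sigma$. Since
$(g_2gg_1^{-1})^\sigma=g_1^{-\sigma}g^\sigma g_2^\sigma$, we have
\begin{equation}\label{swap}
  \sigma_*\bigl((g_1,g_2)\omega\bigr)
  =(g_2^{-\sigma},g_1^{-\sigma})\,\sigma_*\omega .
\end{equation}

A \emph{Casselman-Wallach representation} is a smooth Fr\'echet
representation of moderate growth which is admissible and is
annihilated by an ideal of finite codimension in the center
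$\RZ(\g_\C)$ of $\RU(\g_\C)$. Its space is nuclear. For any smooth
Fr\'echet representation $E$, the $K$-finite vectors form a dense
subspace $E_K$, which is a $(\g,K)$-module. As in \cite{SZ}, the one
deep input is the globalization theorem.

\begin{thm}[{\cite{Ca}, \cite[Chapter 11]{W2}; see also
\cite[Section 3]{W3}}]\label{cw}
If $E$ and $F$ are Casselman-Wallach representations of $G$, then
every $(\g,K)$-homomorphism $E_K\to F_K$ extends to a continuous
$G$-homomorphism $E\to F$ with closed image.
\end{thm}

Let $\hot$ denote the completed projective tensor product. The next
lemma is well known; see for instance \cite[Appendix A]{AG}.

\begin{lem}\label{tensor}
Let $V$ and $U$ be Casselman-Wallach representations of $G$. Then
$V\hot U$ is a Casselman-Wallach representation of $G\times G$, whose
$K\times K$-finite part is $V_K\otimes U_K$. It is irreducible if $V$
and $U$ are.
\end{lem}

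\begin{proof}
Smoothness, moderate growth and finiteness under the center are
inherited from the factors. The projection onto a $K\times K$-type
maps the dense subspace $V\otimes U$, and hence all of $V\hot U$, into
a finite dimensional subspace of $V_K\otimes U_K$. This proves the
first assertion. In the irreducible case, $V_K$ and $U_K$ are simple
modules with only scalar endomorphisms, so $V_K\otimes U_K$ is simple
by the Jacobson density theorem. A nonzero closed invariant subspace
has a nonzero $K\times K$-finite vector, so it contains this dense
module.
\end{proof}

Finally, let $E$ and $F$ be nuclear Fr\'echet spaces, and let a prime
denote the strong dual. A \emph{topological homomorphism} is a
continuous linear map which is open onto its image. We use two
textbook facts.
\begin{itemize}
\item[(D1)] The natural map $E'\hot F'\to(E\hot F)'$ is a topological
isomorphism (\cite[Proposition 50.7]{Tr}).
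\item[(D2)] If a continuous linear map $E\to F$ has closed image, then
its transpose $F'\to E'$ is a topological homomorphism with closed
image (\cite[Chapter IV, \S4, no.~2, Theorem 1]{Bo}).
\end{itemize}
In \cite{Bo} the duals carry the topology of compact convergence. Here
that is the strong topology, because bounded subsets of $E$ and $F$
are relatively compact.

\section{Statement of results}

Let $U$ and $V$ be Casselman-Wallach representations of $G$ that are
\emph{contragredient}, meaning that a nondegenerate invariant
continuous pairing $\la\,,\,\ra:U\times V\to\C$ is given. Put
\[
  U^{-\infty}:=V',\qquad V^{-\infty}:=U'.
\]
The pairing embeds $U$ in $U^{-\infty}$ and $V$ in $V^{-\infty}$. For
$x\in U$ and $y\in V$, the matrix coefficient
$c_{x\otimes y}(g):=\la gx,y\ra$ satisfies
\begin{equation}\label{growth}
  |c_{x\otimes y}(g)|\le\phi(g)\,p(x)\,p'(y)
\end{equation}
for a fixed continuous function $\phi$ of moderate growth and fixed
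continuous seminorms $p,p'$. In particular $c_{x\otimes y}\in\Gen$.

Matrix coefficients of distribution vectors were studied by Shalika
\cite{Sh} for unitary representations, and by Kostant \cite{Ko} and
Yamashita \cite{Ya} for Hilbert representations. The following form is
due to Sun and Zhu.

\begin{thm}[{\cite[Theorem 2.1]{SZ}}]\label{coeff}
The map $(x,y)\mapsto c_{x\otimes y}$ on $U\times V$ has a continuous
bilinear extension $U^{-\infty}\times V^{-\infty}\to\Gen$. The
associated continuous linear map
\[
  c:\ U^{-\infty}\hot V^{-\infty}\to\Gen
\]
is $G\times G$-equivariant, has closed image, and is a topological
homomorphism.
\end{thm}

The multiplicity one criterion goes back to Gelfand and Kazhdan
\cite{GK} over non-archimedean fields. Archimedean versions are found
in \cite{Sh,Ko,Ya,AGS}, and we prove the general one of Sun and Zhu.

\begin{thm}[{\cite[Theorem 2.3]{SZ}}]\label{gk}
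For $i=1,2$, let $\chi_i:S_i\to\C^\times$ be a continuous character of
a closed subgroup $S_i$ of $G$. Let $\mathcal E$ consist of $0$ and
those eigenvectors $f\in\Gen$ of $\RU(\g_\C)^G$ for which
\[
  f(s_1gs_2)=\chi_1(s_1)\chi_2(s_2)^{-1}f(g),
  \qquad s_1\in S_1,\ s_2\in S_2.
\]
Suppose that $U$ and $V$ are irreducible, and consider the spaces of
continuous equivariant functionals
\[
  M_1:=\Hom_{S_1}(U,\C_{\chi_1}),\qquad
  M_2:=\Hom_{S_2}(V,\C_{\chi_2}).
\]
\begin{itemize}
\item[(a)] If $G$ has a continuous anti-automorphism $\sigma$ such
that $f(g^\sigma)=f(g)$ for all $f\in\mathcal E$, then
$\dim M_1\cdot\dim M_2\le1$.
\item[(b)] If $\mathcal E=\{0\}$, then $M_1=0$ or $M_2=0$.
\end{itemize}
\end{thm}

\begin{rmk}
The proof of Theorem \ref{coeff} in \cite{SZ} realizes $U$ and $V$ as
the smooth vectors of dual Hilbert representations. It extends the
action of $\Dens$ to distribution vectors in stages, and passes from
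separate to joint continuity (\cite[Lemmas 3.1--3.6]{SZ}). It then
proves that the image is closed by applying the globalization theorem
for $G\times G$ to a quotient of $\Dens$, and dualizing. The treatments
in \cite{AGS,Su} also go through Hilbert representations.

We keep the last step of Sun and Zhu and discard the others. The point
is that the quotient can be defined from ordinary matrix coefficients
alone, before $c$ is known to exist. Theorem \ref{cw} then
\emph{constructs} the map, together with its continuity and its closed
image. Quotients of the Schwartz space are also familiar from the
theory of minimal globalizations (cf.\ \cite{BK}).
\end{rmk}

\begin{rmk}
In \cite{AGS} and \cite{SZ}, the criterion is proved by showing that
two functionals have the same annihilator in $\Dens$, and applying
Schur's lemma to the quotient by this annihilator. The recent
vector-valued criterion of Chen, Sun and Weng \cite{CSW} follows the
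same plan. It quotes \cite[Lemma 3.5]{SZ} and uses du Cloux's theorem
on algebraic irreducibility over $\Dens$.

Our proof rests on the symmetry \eqref{swap}, as all proofs since
\cite{GK} do. In place of the comparison of annihilators, we use one
density that acts with rank one. Its existence is an analogue of
Burnside's theorem, which we do not claim as new. Irreducibility of
the tensor product is used in the same way, to obtain a dense image,
by Kemarsky \cite[Section 3]{Ke}.
\end{rmk}

\section{Proof of Theorem \ref{coeff}}

For $u\in U^{-\infty}$ and $v\in V^{-\infty}$, view $u\otimes v$ as
the continuous functional on $V\hot U$ that sends $y\otimes x$ to
$u(y)v(x)$. This applies in particular when $u\in U$ and $v\in V$.

\begin{prp}\label{key}
There is a continuous $G\times G$-homomorphism
\[
  T:\ \Dens\to V\hot U
\]
with closed image, such that
\begin{equation}\label{defT}
  (x\otimes y)(T\omega)=\int_G\la gx,y\ra\,\omega(g),
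  \qquad \omega\in\Dens,\ x\in U,\ y\in V.
\end{equation}
\end{prp}

\begin{proof}
Denote the integral by $B(\omega;x,y)$. By \eqref{growth}, $B$ is a
continuous trilinear form, and
\[
  B\bigl((g_1,g_2)\omega;\,g_1x,\,g_2y\bigr)=B(\omega;x,y).
\]
Hence $N:=\{\omega:B(\omega;\cdot,\cdot)=0\}$ is closed and invariant.
The quotient $Q:=\Dens/N$ is a smooth Fr\'echet representation of
$G\times G$ of moderate growth, and $B$ descends to
$Q\times U\times V$.

If $q\in Q$ is $K\times K$-finite, then $B(q;\cdot,\cdot)$ defines a
$K\times K$-finite functional on $U_K\otimes V_K$. The pairing puts
the finite dimensional isotypic components of $U$ and $V$ in perfect
duality, so the space of all such functionals is $V_K\otimes U_K$.
By the invariance of $B$, we obtain a homomorphism of
$(\g\times\g,K\times K)$-modules
\[
  j:\ Q_{K\times K}\to V_K\otimes U_K,\qquad
  (x\otimes y)(jq)=B(q;x,y)\quad(x\in U_K,\ y\in V_K).
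\]
It is injective, by the definition of $N$ and the density of $U_K$ and
$V_K$. Therefore $Q$ is admissible. Moreover, an ideal of
$\RZ(\g_\C\times\g_\C)$ that annihilates $V\hot U$ annihilates
$Q_{K\times K}$, and hence $Q$. In view of Lemma \ref{tensor}, both
$Q$ and $V\hot U$ are Casselman-Wallach representations of
$G\times G$.

By Theorem \ref{cw}, $j$ extends to a continuous homomorphism
$J:Q\to V\hot U$ with closed image. The equality
$(x\otimes y)(Jq)=B(q;x,y)$ passes by continuity to all $q$, $x$ and
$y$. Take $T$ to be the composition of $J$ with the quotient map.
\end{proof}

Now identify $(V\hot U)'$ with $U^{-\infty}\hot V^{-\infty}$ by (D1),
and define $c$ to be the transpose of $T$. It is continuous and
equivariant, and by (D2) it is a topological homomorphism with closed
image. Its restriction to pure tensors,
\begin{equation}\label{defc}
  c_{u\otimes v}(\omega):=(u\otimes v)(T\omega),
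\end{equation}
is a continuous bilinear map $U^{-\infty}\times V^{-\infty}\to\Gen$.
By \eqref{defT}, this map extends the ordinary matrix coefficient map.
Theorem \ref{coeff} is proved.\qed

\section{Proof of Theorem \ref{gk}}

Note that $M_2\subset U^{-\infty}$ and $M_1\subset V^{-\infty}$. We
first check that
\begin{equation}\label{inE}
  c_{u\otimes v}\in\mathcal E\qquad\text{for all }u\in M_2,\ v\in M_1.
\end{equation}
For $s_1\in S_1$ and $s_2\in S_2$, the equivariance of $T$ gives
\[
  c_{u\otimes v}(s_1gs_2)=c_{s_2u\otimes s_1^{-1}v}(g)
  =\chi_1(s_1)\chi_2(s_2)^{-1}c_{u\otimes v}(g).
\]
Likewise $Xc_{u\otimes v}=c_{Xu\otimes v}$ for $X\in\RU(\g_\C)^G$.
This algebra acts on $V$ by scalars, since each of its elements has an
eigenvector in some $K$-isotypic component, and its eigenspaces are
closed and invariant. It therefore acts by scalars on
$U^{-\infty}=V'$, and \eqref{inE} follows.

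The image of $T$ is closed and invariant, and it is nonzero by
\eqref{defT}. Since $V\hot U$ is irreducible by Lemma \ref{tensor},
the map $T$ is \emph{surjective}.

We may assume that $M_1$ and $M_2$ are both nonzero. Choose
$u_0\in M_2$, $v_0\in M_1$, $y\in V$ and $x\in U$ with
$u_0(y)=v_0(x)=1$. Then choose $\omega\in\Dens$ with
\[
  T\omega=y\otimes x.
\]
By \eqref{defc}, $c_{u_0\otimes v_0}(\omega)=1$. Thus
$\mathcal E\neq\{0\}$, which proves Part (b).

For Part (a), put $t:=T(\sigma_*\omega)\in V\hot U$. For $u\in M_2$
and $v\in M_1$, the hypothesis and \eqref{inE} show that
$c_{u\otimes v}$ takes the same value on $(g_1,g_2)\omega$ and on
$\sigma_*((g_1,g_2)\omega)$. By \eqref{defc} and \eqref{swap}, this
says that
\begin{equation}\label{main}
  u(g_1y)\,v(g_2x)
  =(u\otimes v)\bigl((g_2^{-\sigma},g_1^{-\sigma})\,t\bigr),
  \qquad g_1,g_2\in G.
\end{equation}
Take $v=v_0$ and $g_1=1$, and set $z:=(\id\otimes v_0)(t)\in V$. Then
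\[
  u(y)\,v_0(gx)=u(g^{-\sigma}z),\qquad u\in M_2,\ g\in G.
\]
The case $u=u_0$, $g=1$ shows that $z\ne0$. If $u(y)=0$, then $u$
vanishes on the orbit $Gz$. This orbit spans a dense subspace of the
irreducible representation $V$, so $u=0$. Hence the linear functional
$u\mapsto u(y)$ is injective on $M_2$, and $\dim M_2=1$.

Taking instead $u=u_0$ and $g_2=1$ in \eqref{main} gives
$u_0(gy)\,v(x)=v(g^{-\sigma}z')$, where
$z':=(u_0\otimes\id)(t)\in U$. In the same way $z'\neq0$, the
functional $v\mapsto v(x)$ is injective on $M_1$, and $\dim M_1=1$.
This proves Part (a).\qed

\begin{thebibliography}{CSW}

\bibitem[AG]{AG} A. Aizenbud and D. Gourevitch, \emph{Multiplicity one
theorem for $(\mathrm{GL}_{n+1}(\mathbb R),\mathrm{GL}_n(\mathbb R))$},
Selecta Math. (N.S.) 15 (2009), 271--294; arXiv:0808.2729.

\bibitem[AGS]{AGS} A. Aizenbud, D. Gourevitch and E. Sayag,
\emph{$(\mathrm{GL}_{n+1}(F),\mathrm{GL}_n(F))$ is a Gelfand pair for
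any local field $F$}, Compos. Math. 144 (2008), 1504--1524.

\bibitem[BK]{BK} J. Bernstein and B. Kr\"otz, \emph{Smooth Fr\'echet
globalizations of Harish-Chandra modules}, Israel J. Math. 199 (2014),
45--111.

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Topological Vector Spaces,
Chapters 1--5}, Springer, 1987.

\bibitem[Ca]{Ca} W. Casselman, \emph{Canonical extensions of
Harish-Chandra modules to representations of $G$}, Canad. J. Math. 41
(1989), 385--438.

\bibitem[CSW]{CSW} F. Chen, B. Sun and Y. Weng, \emph{Vector-valued
Gelfand-Kazhdan criterion}, arXiv:2601.23199 (2026).

\bibitem[GK]{GK} I. M. Gelfand and D. Kazhdan, \emph{Representations
of the group $\mathrm{GL}(n,K)$ where $K$ is a local field}, in: Lie
Groups and Their Representations (Budapest, 1971), Halsted, 1975,
95--118.

\bibitem[Ke]{Ke} A. Kemarsky, \emph{Distinguished representations of
$\mathrm{GL}(n,\C)$}, arXiv:1212.6436.

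\bibitem[Ko]{Ko} B. Kostant, \emph{On Whittaker vectors and
representation theory}, Invent. Math. 48 (1978), 101--184.

\bibitem[Sh]{Sh} J. A. Shalika, \emph{The multiplicity one theorem for
$\mathrm{GL}_n$}, Ann. of Math. 100 (1974), 171--193.

\bibitem[Su]{Su} B. Sun, \emph{On representations of real Jacobi
groups}, arXiv:1004.5508.

\bibitem[SZ]{SZ} B. Sun and C.-B. Zhu, \emph{A general form of
Gelfand-Kazhdan criterion}, Manuscripta Math. 136 (2011), 185--197;
arXiv:0903.1409.

\bibitem[Tr]{Tr} F. Tr\`eves, \emph{Topological Vector Spaces,
Distributions and Kernels}, Academic Press, 1967.

\bibitem[W1]{W1} N. R. Wallach, \emph{Real Reductive Groups I},
Academic Press, 1988.

\bibitem[W2]{W2} N. R. Wallach, \emph{Real Reductive Groups II},
Academic Press, 1992.

\bibitem[W3]{W3} N. R. Wallach, \emph{Fr\'echet completions of
moderate growth old and (somewhat) new results}, arXiv:1403.3658.

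\bibitem[Ya]{Ya} H. Yamashita, \emph{Multiplicity one theorems for
generalized Gelfand-Graev representations of semisimple Lie groups and
Whittaker models for the discrete series}, Adv. Stud. Pure Math. 14
(1988), 31--121.

\end{thebibliography}

\end{document}
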